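\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.5cm,top=3cm,right=2.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

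\begin{document}

\title[A short proof of the local multifractal formalism]{A short proof of the local multifractal formalism\\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of K\"aenm\"aki, Rajala and Suomala on the local $L^q$-spectrum and the local multifractal formalism for Moran measures in doubling metric spaces. A measure carried by a given level set is found by solving one linear equation. We also show that at the two endpoints of the spectrum the formalism can fail, so that the original statement needs an additional hypothesis there.
\end{abstract}

\maketitle

\section{Introduction}

A measure $\mu$ on a metric space sorts the points of the space into the level sets
\[
  L_\alpha=\{y:\dimloc(\mu,y)=\alpha\}
\]
of its local dimension. The multifractal formalism predicts that the dimension of $L_\alpha$ is the Legendre transform of the $L^q$-spectrum. When the scaling of $\mu$ changes from place to place, both sides can be localised at a point $x$, and the prediction becomes
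\begin{equation}\label{eq:formalism}
  \lim_{r\downarrow0}\dimh(L_\alpha\cap B(x,r))
  =\lim_{r\downarrow0}\dimp(L_\alpha\cap B(x,r))
  =\inf_{q\in\R}\{\alpha q-\tau_q(\mu,x)\}.
\end{equation}
The notation is explained in Section \ref{sec:not}.

For strongly separated self-similar measures the formalism is classical; see \cite{CM,Falconer}, and \cite{Rutar} for a recent account based on digit frequencies. K\"aenm\"aki, Rajala and Suomala \cite{KRS} treated Moran measures in doubling metric spaces whose weights and contraction ratios depend continuously on the point. They computed the local spectrum $\tau_q(\mu,x)$, a notion from \cite{KRS2}, and their main result \cite[Theorem 4.6]{KRS} is \eqref{eq:formalism}. Closely related are the localised level sets of Barral and Qu \cite{BQ} and the localised Bernoulli measures of Barral, Durand, Jaffard and Seuret \cite{BDJS}. Later, K\"aenm\"aki, Li and Suomala \cite{KLS} studied local and $L^q$-dimensions in more general Moran constructions, and Anttila \cite{Anttila} repaired the proof of the comparison between entropy and $L^q$-dimensions used in \cite{KRS}. We know of no other proof of \eqref{eq:formalism} in the generality of \cite{KRS}.

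Our purpose is to give a simpler proof. The difficulty lies in the lower bound. Freezing the coefficients at $x$ produces points whose local dimension is close to $\alpha$, but we need it to equal $\alpha$. In \cite{KRS} this is overcome by an auxiliary measure whose weights near each point $y$ solve the Legendre problem at $y$. That requires uniform strict concavity of the spectra, uniform convergence of the optimal exponents, and large deviation estimates in which the exponents vary from word to word.

We keep the idea of position dependent weights, but observe that they have to be optimal only at $x$. At the other points it is enough that they are continuous and satisfy one \emph{linear} equation, and this is arranged by moving a little mass from one letter to another; see \eqref{eq:w}. The law of large numbers does the rest. The upper bound and the formulas for the local $L^q$-spectrum, entropy dimension and local dimension all follow from a single comparison with a Bernoulli measure. We need no partitions of the ambient space and no result of \cite{KRS} or \cite{KRS2}.

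One part of the original statement has to be corrected. In \cite[Theorem 4.6]{KRS}, the identity \eqref{eq:formalism} is asserted on a closed interval $[\alpha_{\min}(x),\alpha_{\max}(x)]$, and Example \ref{ex} shows that it can be false at an endpoint. Under the original hypotheses, we prove \eqref{eq:formalism} on the open interval and the upper bound on the closed interval. We also prove \eqref{eq:formalism} at an endpoint when the extremal exponent belongs to a single letter, or when the extremal exponents are locally constant. In particular, the global formalism \cite[Corollary 4.7]{KRS} is recovered with its endpoints.

Section \ref{sec:not} contains the definitions and two standard facts. In Section \ref{sec:cyl} we describe the Moran measures and compare balls with cylinders. The main results, Theorems \ref{thm:tau} and \ref{thm:main}, are stated and proved in Section \ref{sec:results}.

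\section{Notation and preliminaries}\label{sec:not}

Throughout, $X$ is a complete metric space which is \emph{doubling}: for some $N$, every closed ball $B(x,r)$ is covered by $N$ balls of radius $r/2$. Measures are Borel regular outer probability measures. A \emph{$\delta$-packing of $A$} is a family of disjoint closed balls of radius $\delta$ centred in $A$. We write $\dimh$ and $\dimp$ for the Hausdorff and packing dimensions. Thus $\dimp(A)$ is the infimum of those $t$ for which $A$ is a countable union of sets of upper box dimension at most $t$. The empty set has dimension zero.

The upper and lower limits of $\log\mu(B(y,\delta))/\log\delta$ as $\delta\downarrow0$ are denoted by $\udimloc(\mu,y)$ and $\ldimloc(\mu,y)$, and by $\dimloc(\mu,y)$ if they agree. They may be computed along any sequence of radii decreasing to zero whose consecutive terms have bounded ratios. For $q\in\R$, a bounded set $A$ and $x\in\spt(\mu)$, put
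\begin{gather*}
  S_q(\mu,A,\delta)=\sup\Bigl\{\sum_{B\in\mathcal B}\mu(B)^q:\mathcal B\text{ is a $\delta$-packing of }A\cap\spt(\mu)\Bigr\},\\
  \tau_q(\mu,A)=\liminf_{\delta\downarrow0}\frac{\log S_q(\mu,A,\delta)}{\log\delta},
  \qquad
  \tau_q(\mu,x)=\lim_{r\downarrow0}\tau_q(\mu,B(x,r)).
\end{gather*}
The last quantity is the \emph{local $L^q$-spectrum}. Note that $\tau_q(\mu,A)$ decreases as $A$ grows. We say that the \emph{local entropy dimension} $\dim_1(\mu,x)$ equals $h$ if the upper and lower limits, as $\delta\downarrow0$, of
\[
  \frac1{\mu(B(x,r))}\int_{B(x,r)}\frac{\log\mu(B(y,\delta))}{\log\delta}\,d\mu(y)
\]
both tend to $h$ as $r\downarrow0$.

We use the strong law of large numbers in the following form \cite[Chapter VII.9, Theorem 3]{Feller}: \emph{if $(\xi_n)$ is a uniformly bounded sequence of martingale differences, then $(\xi_1+\dots+\xi_n)/n\to0$ almost surely.} We also need the usual link between local dimensions and dimensions of sets; cf.\ \cite{Billingsley,Falconer}.

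\begin{lemma}\label{lem:mass}
Let $\nu$ be a measure on $X$, $A\subset X$ and $s\ge0$.
\begin{enumerate}
\item If $\nu(A)>0$ and $\ldimloc(\nu,y)\ge s$ for all $y\in A$, then $\dimh(A)\ge s$.
\item If $\udimloc(\nu,y)\le s$ for all $y\in A$, then $\dimp(A)\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0<t<s$, the sets $A_k=\{y\in A:\nu(B(y,r))\le r^t\text{ for all }r<1/k\}$ exhaust $A$, so some $A_k$ has positive measure. Every cover of it by sets $V_i$ of diameter less than $1/k$ satisfies $\sum_i\diam(V_i)^t\ge\nu(A_k)$.

(2) For $t>s$, the sets $A_k=\{y\in A:\nu(B(y,r))\ge r^t\text{ for all }r<1/k\}$ exhaust $A$, and an $r$-packing of $A_k$ with $r<1/k$ has at most $r^{-t}$ balls.
\end{proof}

\section{Moment sums and local dimensions using cylinders}\label{sec:cyl}

\subsection{Moran sets and measures}
The setting is that of \cite[Section 4.1]{KRS}. Fix $m\ge2$. For a finite word $\iii$ in the letters $1,\dots,m$, let $|\iii|$ be its length and $\iii^-$ the word with the last letter removed. To each word we attach a compact set $E_\iii\subset X$ of diameter $d_\iii>0$. For some constants $C_0,C_1>0$, we require that
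\begin{enumerate}
\item[(M1)] $E_{\iii j}\subset E_\iii$ for every word $\iii$ and letter $j$;
\item[(M2)] the sets $E_{\iii1},\dots,E_{\iii m}$ are pairwise disjoint;
\item[(M3)] $E_\iii$ contains a ball $B(z_\iii,C_0d_\iii)$;
\item[(M4)] $d_\iii\to0$ along the prefixes $\iii$ of any infinite word;
\item[(M5)] $d_\iii\le C_1d_{\iii j}$ for every word $\iii$ and letter $j$.
\end{enumerate}
The limit set $E=\bigcap_n\bigcup_{|\iii|=n}E_\iii$ is homeomorphic to $\{1,\dots,m\}^\N$. We write $y_1y_2\cdots$ for the address of $y\in E$ and $y|_n=y_1\cdots y_n$. The \emph{cylinders} $[\iii]=E\cap E_\iii$ are compact and open in $E$, and the sets $[y|_n]$ form a neighbourhood base at $y$ in $E$. For $0<\delta<d_\varnothing$, the cylinders of the words in
\[
  W_\delta=\{\iii:d_\iii\le\delta<d_{\iii^-}\}
\]
form a finite partition of $E$, and $\delta/C_1<d_\iii\le\delta$ for these words.

Let $r_j,p_j\colon E\to(0,1)$, $1\le j\le m$, be continuous functions with $\sum_jp_j=1$. Let $\mu$ be a measure with $\spt(\mu)=E$ and write $\mu_\iii=\mu([\iii])$. We require that, uniformly in $y\in E$ as $n\to\infty$,
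\begin{enumerate}
\item[(M6)] $\log d_{y|_n}\big/\sum_{k=1}^n\log r_{y_k}(y)\to1$;
\item[(P)] $\mu_{(y|_n)j}/\mu_{y|_n}\to p_j(y)$ for every letter $j$.
\end{enumerate}
\emph{The conditions {\rm(M1)--(M6)} and {\rm(P)} are in force from now on.} The next two are assumed only where mentioned.
\begin{enumerate}
\item[(M7)] There is $c>0$ such that, for $\delta_n=C_1/(C_02^n)$ and every $\iii\in W_{\delta_n}$, the set $E_\iii$ contains a ball of radius $c2^{-n}$ centred in $E$.
\item[(M8)] For each $y\in E$ we have $\log r/\log d_{y|_{n(y,r)}}\to1$ as $r\downarrow0$, where $n(y,r)$ is the largest $n$ with $E\cap B(y,r)\subset[y|_n]$.
\end{enumerate}

By compactness, $p_j$ and $r_j$ are bounded away from $0$ and $1$. Hence (P), after taking logarithms and summing, and (M6) give
\begin{equation}\label{eq:sums}
  \log\mu_{y|_n}=\sum_{k=1}^n\log p_{y_k}(y)+o(n),\qquad
  \log d_{y|_n}=\sum_{k=1}^n\log r_{y_k}(y)+o(n)
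\end{equation}
uniformly in $y\in E$.

\subsection{Moment sums via cylinders}
In this subsection we fix $x\in E$ and $q\in\R$. Let $T=T(q,x)$ be the unique solution of
\begin{equation}\label{eq:T}
  \sum_{j=1}^mp_j(x)^qr_j(x)^{-T}=1.
\end{equation}
It is a smooth function of $q$ by the implicit function theorem. As in the self-similar case \cite{CM,Falconer}, the terms $g_j=p_j(x)^qr_j(x)^{-T}$ define a Bernoulli measure $\beta$ on $E$ by $\beta([i_1\cdots i_n])=g_{i_1}\cdots g_{i_n}$.

\begin{lemma}\label{lem:freeze}
Let $\eps>0$. If $U$ is a small enough cylinder containing $x$, then
\begin{equation}\label{eq:freeze}
  d_\iii^{\,T+\eps}\beta([\iii])\le\mu_\iii^q\le d_\iii^{\,T-\eps}\beta([\iii])
\end{equation}
for all sufficiently long words $\iii$ with $[\iii]\subset U$.
\end{lemma}

\begin{proof}
By \eqref{eq:sums}, there is $\kappa>0$ such that $d_\iii\le e^{-\kappa|\iii|}$ for all long words. Let $U$ be so small that $|\log(p_j(y)^qr_j(y)^{-T}/g_j)|\le\eps\kappa/2$ for all $y\in U$ and all $j$. Applying \eqref{eq:sums} at any $y\in[\iii]$, we get
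\[
  \bigl|\log\bigl(\mu_\iii^qd_\iii^{-T}/\beta([\iii])\bigr)\bigr|\le\tfrac12\eps\kappa|\iii|+o(|\iii|)\le\eps|\log d_\iii|.\qedhere
\]
\end{proof}

Call $\iii,\jjj\in W_\delta$ \emph{neighbours} if $\dist([\iii],[\jjj])\le2\delta$. The sets $E_\jjj$, $\jjj\in W_\delta$, are disjoint, so by (M3) the points $z_\jjj$ are more than $C_0\delta/C_1$ apart. For the neighbours $\jjj$ of $\iii$, these points lie in $B(z_\iii,4\delta)$. As $X$ is doubling, it follows that \emph{each word has at most $K$ neighbours, itself included}, where $K\in\N$ does not depend on $\delta$. For a cylinder $U$, let $W_\delta(U)=\{\iii\in W_\delta:[\iii]\subset U\}$.

\begin{proposition}\label{prop:moments}
Let $\eps>0$. If $U$ is a small enough cylinder containing $x$, then for all sufficiently small $\delta>0$,
\begin{equation}\label{eq:moments}
  \sum_{\iii\in W_\delta(U)}\mu_\iii^q\ge\delta^{T+\eps},\qquad
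  S_q(\mu,U,\delta)\le\delta^{T-\eps},\qquad
  \int_U\mu(B(y,\delta))^{q-1}\,d\mu(y)\le\delta^{T-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
For small $\delta$, the words of $W_\delta(U)$ are long and their cylinders partition $U$. Summing \eqref{eq:freeze}, with $\eps/2$ in place of $\eps$, gives
\begin{equation}\label{eq:cylsum}
  C^{-1}\delta^{T+\eps/2}\le\sum_{\iii\in W_\delta(U)}\mu_\iii^q\le C\delta^{T-\eps/2}
\end{equation}
with $C$ independent of $\delta$. This proves the first estimate.

If $\iii\in W_\delta$ and $y\in[\iii]$, then $[\iii]\subset B(y,\delta)$. Hence a $\delta$-packing has at most one centre in $[\iii]$, and $\mu(B(y,\delta))^{q-1}\le\mu(B(y,\delta))^q/\mu_\iii$. So the other two quantities in \eqref{eq:moments} are both at most
\[
  G=\sum_{\iii\in W_\delta(U)}\,\sup_{y\in[\iii]}\mu(B(y,\delta))^q.
\]
If $q<0$, the supremum is at most $\mu_\iii^q$. If $q\ge0$, it is at most $K^q\sum_\jjj\mu_\jjj^q$, where $\jjj$ runs over the neighbours of $\iii$. These belong to $W_\delta(U)$ as soon as $2\delta<\dist(U,E\setminus U)$. In either case $G\le K^{|q|+1}\sum_{\iii\in W_\delta(U)}\mu_\iii^q$, and \eqref{eq:cylsum} finishes the proof.
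\end{proof}

\subsection{Local dimensions via cylinders}
The condition (M8) enters only through the next lemma.

\begin{lemma}\label{lem:balls}
Assume {\rm(M8)}. If $\nu$ is a measure on $E$ and $y\in E$, then $\udimloc(\nu,y)$ and $\ldimloc(\nu,y)$ are the upper and lower limits of $\log\nu([y|_n])/\log d_{y|_n}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $d_n=d_{y|_n}$ and let $\eps>0$. For all large $n$,
\[
  E\cap B(y,d_n^{1+\eps})\subset[y|_n]\subset B(y,d_n).
\]
Indeed, if the first inclusion fails for a large $n$, then $r=d_n^{1+\eps}$ satisfies $n(y,r)<n$, so that $\log r/\log d_{n(y,r)}\ge1+\eps$, contrary to (M8). By (M5), the local dimensions may be computed along either sequence of radii. Now let $\eps\downarrow0$.
\end{proof}

\section{Local spectra and multifractal formalism for Moran measures}\label{sec:results}

\subsection{Local $L^q$-spectrum and local dimension}
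The following theorem contains \cite[Theorem 4.2 and Lemma 4.4]{KRS}. Reading off the dimension from the moments near $q=1$ is a standard device; see e.g.\ \cite{Heurteaux,Ngai}.

\begin{theorem}\label{thm:tau}
Assume {\rm(M1)--(M6)} and {\rm(P)}. Then $\tau_q(\mu,x)=T(q,x)$ for all $x\in E$ and $q\ge0$. If {\rm(M7)} holds, the same is true for $q<0$. Furthermore, with
\[
  h(x)=\frac{\sum_jp_j(x)\log p_j(x)}{\sum_jp_j(x)\log r_j(x)},
\]
we have $\dim_1(\mu,x)=h(x)$ for all $x\in E$ and $\dimloc(\mu,x)=h(x)$ for $\mu$-almost all $x$.
\end{theorem}

\begin{proof}
Let $\eps$ and $U$ be as in Proposition \ref{prop:moments}. The second estimate in \eqref{eq:moments} gives $\tau_q(\mu,U)\ge T-\eps$. For the opposite bound, suppose first that $q\ge0$. Colour $W_\delta(U)$ greedily with $K$ colours so that distinct neighbours have different colours, and centre a ball of radius $\delta$ in each $[\iii]$. This ball contains $[\iii]$, and the balls of one colour are disjoint. Hence $S_q(\mu,U,\delta)\ge K^{-1}\delta^{T+\eps}$. If $q<0$, the balls provided by (M7) are disjoint and have measures at most $\mu_\iii$, so $S_q(\mu,U,c2^{-n})\ge\delta_n^{T+\eps}$ for large $n$. In both cases $|\tau_q(\mu,U)-T|\le\eps$. For small $r$, the set $E\cap B(x,r)$ lies between two such cylinders $U$, and therefore $\tau_q(\mu,x)=T$.

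By \eqref{eq:T}, we have $T(1,x)=0$ and $\partial_qT(1,x)=h(x)$. Given $\eta>0$, choose $t>0$ with $T(1\pm t,x)\ge\pm th(x)-\eta t$, and put
\[
  D_\delta(y)=\Bigl|\frac{\log\mu(B(y,\delta))}{\log\delta}-h(x)\Bigr|.
\]
The third estimate in \eqref{eq:moments}, for $q=1\pm t$ and $\eps=\eta t$, yields
\begin{equation}\label{eq:exp}
  \int_U\delta^{-tD_\delta(y)}\,d\mu(y)
  \le\sum_{\pm}\delta^{\mp th(x)}\int_U\mu(B(y,\delta))^{\pm t}\,d\mu(y)
  \le2\delta^{-2\eta t}
\end{equation}
for every small cylinder $U\ni x$ and all small $\delta$. If $A=B(x,r)$ and $E\cap A\subset U$, Jensen's inequality turns \eqref{eq:exp} into $\limsup_{\delta\downarrow0}\mu(A)^{-1}\int_AD_\delta\,d\mu\le2\eta$. Thus $\dim_1(\mu,x)=h(x)$.

Markov's inequality turns \eqref{eq:exp} into $\mu(\{y\in U:D_\delta(y)>3\eta\})\le2\delta^{\eta t}$. Take $U$ so small that $|h-h(x)|\le\eta$ on $U$. By the Borel--Cantelli lemma along $\delta=2^{-n}$, both local dimensions of $\mu$ at $y$ are within $4\eta$ of $h(y)$ for $\mu$-almost all $y\in U$. It remains to cover $E$ by finitely many such cylinders and let $\eta\downarrow0$ along a sequence.
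\end{proof}

\subsection{Multifractal formalism}
Let $\alpha_j(y)=\log p_j(y)/\log r_j(y)$, and let $\alpha_{\min}(y)$ and $\alpha_{\max}(y)$ be the least and the greatest of these $m$ numbers. Denote the three quantities in \eqref{eq:formalism} by $f_{\mathrm H}(\alpha,x)$, $f_{\mathrm p}(\alpha,x)$ and $f(\alpha,x)$, in this order.

\begin{theorem}\label{thm:main}
Assume {\rm(M1)--(M8)} and {\rm(P)}, and let $x\in E$. Then
\begin{equation}\label{eq:main}
  f_{\mathrm H}(\alpha,x)=f_{\mathrm p}(\alpha,x)=f(\alpha,x)
\end{equation}
whenever $\alpha_{\min}(x)<\alpha<\alpha_{\max}(x)$. If $\alpha\in\{\alpha_{\min}(x),\alpha_{\max}(x)\}$, then $f_{\mathrm H}(\alpha,x)\le f_{\mathrm p}(\alpha,x)\le f(\alpha,x)$, and \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] only one letter $j$ satisfies $\alpha_j(x)=\alpha$;
\item[(b)] every function $\alpha_j$ with $\alpha_j(x)=\alpha$ is constant near $x$.
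\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(M1)--(M8)} and {\rm(P)}, with all $p_j$ and $r_j$ constant. Then
\[
  \dimh(L_\alpha)=\dimp(L_\alpha)=\inf_{q\in\R}\{\alpha q-\tau_q(\mu,E)\}
  \qquad\text{for all }\alpha_{\min}\le\alpha\le\alpha_{\max}.
\]
\end{corollary}

We prepare the proof with two lemmas. The first one prescribes the frequencies of the letters in the address of $y$ as a continuous function of $y$ itself. For constant frequencies this is the classical method for Besicovitch--Eggleston sets \cite{Billingsley}. The martingale law of large numbers is applied to local dimensions of Moran measures in \cite{KLS}, and averages that depend on the point are the subject of \cite{BQ}.

\begin{lemma}\label{lem:freq}
Assume {\rm(M8)}. Let $U$ be a cylinder, $J$ a set of letters, and $w_j\colon U\to(0,1]$, $j\in J$, continuous functions with sum $1$. Then there is a measure $\nu$ on $U$ such that, for $\nu$-almost all $y$,
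\begin{equation}\label{eq:freq}
  \dimloc(\mu,y)=\frac{\sum_{j\in J}w_j(y)\log p_j(y)}{\sum_{j\in J}w_j(y)\log r_j(y)},\qquad
  \dimloc(\nu,y)=\frac{\sum_{j\in J}w_j(y)\log w_j(y)}{\sum_{j\in J}w_j(y)\log r_j(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=[\uuu]$, put $w_j=0$ for $j\notin J$, and pick a point $a_\iii$ in each cylinder $[\iii]\subset U$. Define $\nu$ by $\nu(U)=1$ and $\nu([\iii j])=w_j(a_\iii)\nu([\iii])$. For each $j$, the functions
\[
  y\mapsto\mathbf 1_{\{y_{n+1}=j\}}-w_j(a_{y|_n}),\qquad n\ge|\uuu|,
\]
are bounded martingale differences under $\nu$, and $w_j(a_{y|_n})\to w_j(y)$. By the law of large numbers, for $\nu$-almost all $y$, each letter $j$ occurs in $y_1y_2\cdots$ with asymptotic frequency $w_j(y)$. Almost surely, all letters after $\uuu$ lie in $J$, and then
\[
  \log\nu([y|_n])=\sum_{k=|\uuu|+1}^n\log w_{y_k}(a_{y|_{k-1}})=\sum_{k=|\uuu|+1}^n\log w_{y_k}(y)+o(n).
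\]
Divide this identity and the two in \eqref{eq:sums} by $n$, let $n\to\infty$, and apply Lemma \ref{lem:balls}.
\end{proof}

The second lemma is the familiar computation for a self-similar measure, and concerns the single point $x$. Fix $\alpha\in[\alpha_{\min}(x),\alpha_{\max}(x)]$ and put
\[
  \varphi_j(y)=\log p_j(y)-\alpha\log r_j(y)=(\alpha_j(y)-\alpha)\log r_j(y).
\]
Let $J=\{j:\varphi_j(x)=0\}$ if $\alpha$ is an endpoint of the interval, and $J=\{1,\dots,m\}$ otherwise.

\begin{lemma}\label{lem:vector}
Assume {\rm(M7)}. There is a probability vector $(v_j)_{j\in J}$ with positive entries such that
\begin{equation}\label{eq:vector}
  \sum_{j\in J}v_j\varphi_j(x)=0
  \qquad\text{and}\qquad
  \frac{\sum_{j\in J}v_j\log v_j}{\sum_{j\in J}v_j\log r_j(x)}=f(\alpha,x).
\end{equation}
In particular, $f(\alpha,x)\ge0$, with equality if and only if $J$ consists of one letter.
\end{lemma}

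\begin{proof}
We omit $x$ from the notation. By Theorem \ref{thm:tau}, $f(\alpha)$ is the infimum of the smooth function $s(q)=\alpha q-T(q)$, and \eqref{eq:T} reads
\begin{equation}\label{eq:s}
  \sum_{j=1}^me^{q\varphi_j}r_j^{s(q)}=1.
\end{equation}
If $\alpha$ is not an endpoint, the numbers $\varphi_j$ take both signs. No term of \eqref{eq:s} exceeds $1$, so $s(q)\to\infty$ as $q\to\pm\infty$, and $s$ attains its minimum at some $q_0$. Let $v_j$ be the terms of \eqref{eq:s} at $q_0$. Differentiating \eqref{eq:s} at $q_0$ gives the first identity in \eqref{eq:vector}. The second follows from it, since $\log v_j=q_0\varphi_j+f(\alpha)\log r_j$.

If $\alpha$ is an endpoint, define $s_0$ by $\sum_{j\in J}r_j^{s_0}=1$. Then $s(q)\ge s_0$ for all $q$ by \eqref{eq:s}. The non-zero $\varphi_j$ now have a common sign. So for each $t>s_0$ there is $q$ with $\sum_{j=1}^me^{q\varphi_j}r_j^t<1$, that is, with $s(q)<t$. Thus $f(\alpha)=s_0$, and we take $v_j=r_j^{s_0}$.
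\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $L_\alpha\subset E$. Fix $q\in\R$ and $\eps>0$, and let $\beta$ and $U$ be as in Lemma \ref{lem:freeze}. By \eqref{eq:freeze} and Lemma \ref{lem:balls},
\begin{equation}\label{eq:upper}
  \udimloc(\beta,y)\le\alpha q-T(q,x)+\eps\qquad\text{for all }y\in L_\alpha\cap U.
\end{equation}
By Lemma \ref{lem:mass}(2), the same bound holds for $\dimp(L_\alpha\cap U)$. As $q$ and $\eps$ are arbitrary, we get $f_{\mathrm H}(\alpha,x)\le f_{\mathrm p}(\alpha,x)\le f(\alpha,x)$. This also settles case (a), in which $f(\alpha,x)=0$.

For the lower bound, let $v$ be given by Lemma \ref{lem:vector}. We need a probability vector $w(y)=(w_j(y))_{j\in J}$, positive and continuous near $x$, such that
\begin{equation}\label{eq:linear}
  w(x)=v\qquad\text{and}\qquad\sum_{j\in J}w_j(y)\varphi_j(y)=0.
\end{equation}
In case (b), the constant $w=v$ will do. If $\alpha$ is not an endpoint, choose letters $k$ and $l$ with $\varphi_k(x)<0<\varphi_l(x)$ and set
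\begin{equation}\label{eq:w}
  w(y)=v+\frac{\sum_jv_j\varphi_j(y)}{\varphi_l(y)-\varphi_k(y)}\,(e_k-e_l),
\end{equation}
where $e_k$ and $e_l$ are coordinate vectors of $\R^m$. The fraction is continuous near $x$ and vanishes at $x$, so $w$ is as required.

Apply Lemma \ref{lem:freq} to $w$ on a small cylinder $U\ni x$. By \eqref{eq:linear}, the first quotient in \eqref{eq:freq} is identically $\alpha$, so $\nu$-almost every point lies in $L_\alpha\cap U$. The second quotient is continuous and equals $f(\alpha,x)$ at $x$, so it exceeds $f(\alpha,x)-\eps$ on $U$ once $U$ is small enough. Lemma \ref{lem:mass}(1) gives $\dimh(L_\alpha\cap U)\ge f(\alpha,x)-\eps$ for all small $U$. Hence $f_{\mathrm H}(\alpha,x)\ge f(\alpha,x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the estimates for $\tau_q(\mu,U)$ and for the dimensions of $L_\alpha\cap U$, the smallness of $U$ served only to control the variation of $p_j$ and $r_j$. When these are constant, we may take $U=E$ and $w=v$, and (b) holds at both endpoints.
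\end{proof}

We finish by showing that some hypothesis is needed at the endpoints.

\begin{example}\label{ex}
Let $X=\R$, $m=3$, $E_\varnothing=[0,1]$ and $\rho(y)=(1+y)/8$. If $E_\iii=[a,b]$, let $E_{\iii1},E_{\iii2},E_{\iii3}$ be the closed intervals of length $\rho(a)(b-a)$ placed at the left end, in the middle and at the right end of $E_\iii$. Since $\frac18\le\rho\le\frac14$ on $[0,1]$, the gaps between them have length at least $d_\iii/8$.

The conditions (M1)--(M5) are clear. Condition (M6) holds with $r_1=r_2=r_3=\rho$, because the left endpoint of $E_{y|_n}$ tends to $y$ uniformly. For (M7), centre the ball in $[\iii2]$. For (M8), let $n=n(y,r)$. The ball $B(y,r)$ meets two children of $E_{y|_n}$ and does not contain $E_{y|_{n-1}}$, so $d_{y|_n}/8\le r\le8d_{y|_n}$.

Let $\mu$ be the Bernoulli measure on $E$ with the constant weights $p=(\frac25,\frac25,\frac15)$, and let $x=0$ and $\alpha=\alpha_{\min}(0)$. By \eqref{eq:sums} and Lemma \ref{lem:balls}, every $y\in E\setminus\{0\}$ satisfies
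\[
  \ldimloc(\mu,y)\ge\alpha_{\min}(y)=\frac{\log(2/5)}{\log\rho(y)}>\alpha.
\]
Thus $L_\alpha\subset\{0\}$ and $f_{\mathrm H}(\alpha,0)=f_{\mathrm p}(\alpha,0)=0$. However, $J=\{1,2\}$, and the proof of Lemma \ref{lem:vector} gives $f(\alpha,0)=\log2/\log8=1/3$.

The formalism can also fail when $\alpha_{\min}(x)=\alpha_{\max}(x)$. For $p=(\frac13,\frac13,\frac13)$, the function $\dimloc(\mu,y)=\log(1/3)/\log\rho(y)$ is injective on $E$, so every $L_\alpha$ has at most one point. Yet $f(\alpha_{\min}(x),x)=\alpha_{\min}(x)>0$ for all $x\in E$.
\end{example}

\begin{remark}
(1) When $\alpha_{\min}(x)<\alpha_{\max}(x)$, the endpoint argument of \cite{KRS} starts from the identity $f(\alpha_{\min}(x),x)=0$. By Lemma \ref{lem:vector}, this identity holds exactly in case (a).

(2) The formalism holds on the whole closed interval, without (a) or (b), if the level sets are relaxed. Let $L_{\alpha,\eta}$ be the set of points at which both local dimensions of $\mu$ lie in $[\alpha-\eta,\alpha+\eta]$. Then, for $\dim=\dimh$ and $\dim=\dimp$,
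\[
  \lim_{\eta\downarrow0}\lim_{r\downarrow0}\dim(L_{\alpha,\eta}\cap B(x,r))=f(\alpha,x)
  \qquad\text{for all }\alpha_{\min}(x)\le\alpha\le\alpha_{\max}(x).
\]
Indeed, \eqref{eq:upper} holds on $L_{\alpha,\eta}\cap U$ with the extra term $|q|\eta$. For the lower bound, use Lemma \ref{lem:freq} with $w=v$. By \eqref{eq:vector}, the two quotients in \eqref{eq:freq} tend to $\alpha$ and $f(\alpha,x)$ as $y\to x$.
\end{remark}

\end{document}
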